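\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\kk}{\varkappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{\bf A short proof of absolute continuity for the\\
$d$-dimensional periodic magnetic Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of two theorems of Danilov on the absolute continuity of the
spectrum of a periodic Dirac operator with discontinuous magnetic and electric
potentials in dimension $d\geq3$. For $d=3$ the proof allows electric potentials in
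$L^3$, in place of $L^3\ln^{1+\delta}L$, together with any finite number of Coulomb
singularities per cell whose charges are bounded in terms of the magnetic potential.
\end{abstract}

\section*{Introduction and main results}

Let $d\geq3$, and let $\alpha_1,\dots,\alpha_d$ be Hermitian $M\times M$ matrices with
$\alpha_j\alpha_l+\alpha_l\alpha_j=2\delta_{jl}I$. Put $\alpha(y)=\sum y_j\alpha_j$.
For $s=0,1$ let $\cS^{(s)}$ consist of the Hermitian matrices $B$ such that
$B\alpha_j=(-1)^s\alpha_jB$ for every $j$. Our subject is the operator
\begin{equation}\label{op}
\cD+W,\qquad \cD=\alpha(-i\nabla),\qquad W=V^{(0)}+V^{(1)}-\alpha(A),
\end{equation}
in $L^2(\R^d;\mathbb C^M)$, with domain $H^1$. The potentials $A:\R^d\to\R^d$ and
$V^{(s)}:\R^d\to\cS^{(s)}$ are locally square integrable and periodic with respect to a
lattice $\Lambda$ with fundamental cell $K$. The symbol $|\cdot|$ stands for the length
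of a vector, the operator norm of a matrix, or the measure of a set. We write
\[
\Gamma=\{n\in\R^d:(n,\Lambda)\subset2\pi\mathbb Z\},\qquad
W_n=|K|^{-1}\int_KW(x)e^{-i(n,x)}\,dx\quad(n\in\Gamma).
\]

Fix $\gamma\in\Lambda\setminus\{0\}$, and set $e=\gamma/|\gamma|$, $y_\parallel=(y,e)$,
$y_\perp=y-y_\parallel e$. The letter $\omega$ always denotes a unit vector orthogonal
to $e$. Call a periodic function $W$ \emph{$\gamma$-continuous} if
$x\mapsto W(x-\,\cdot\,\gamma)$ is a continuous map from $\R^d$ to $L^2([0,1])$. Such a
function has finite norm
\[
\tn W=\operatorname*{ess\,sup}_x\Bigl(\int_0^1|W(x-\xi\gamma)|^2\,d\xi\Bigr)^{1/2}.
\]
For $d=3$ we also use the quantities
\begin{gather*}
\|W\|_{L^q_w}=\sup_{t>0}\,t\,|\{x\in K:|W(x)|>t\}|^{1/q},\qquad
\|W\|^{(\infty)}=\limsup_{t\to\infty}\,t\,|\{x\in K:|W(x)|>t\}|^{1/3},\\
\|W\|^{(\infty,\rm loc)}=\lim_{r\to0}\,\sup_x\,\limsup_{t\to\infty}\,
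t\,|\{y:|y-x|\leq r,\ |W(y)|>t\}|^{1/3},\\
\beta(W)=|K|\lim_{R\to\infty}\,\sup_{|n_\perp|\geq R}|n_\perp|^2\,|W_n|.
\end{gather*}
A $\gamma$-continuous function has $\cD$-bound zero, by the Sobolev inequality on lines
parallel to $\gamma$. For $d=3$, a function $W\in L^3_w(K)$ has $\cD$-bound at most
$C_0\|W\|^{(\infty,\rm loc)}$, with an absolute constant $C_0$. This follows from
Strichartz's inequality $\|Wu\|\leq C\|W\|_{L^3_w(\R^3)}\|\nabla u\|$ (see \cite{RS}) by a
partition of unity, after removing a bounded part of $W$. In particular, functions in
$L^3(K)$ have bound zero. If the bound of $W$ is less than one, then \eqref{op} is
self-adjoint.

The standard approach to absolute continuity, through complex quasimomenta, is due to
Thomas \cite{Th}. Danilov applied it to the Dirac operator in \cite{D90}. Birman and
Suslina \cite{BS} treated smooth magnetic potentials of any size, using Sobolev's work
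\cite{So} on the Schr\"odinger operator. Continuous magnetic potentials satisfying
condition $(\mathbf A_2)$ below were studied in \cite{D00}, and electric potentials in
$L^3\ln^{2+\delta}L$, for $d=3$, in \cite{D06}. See also \cite{SZ} for potentials with
fractional smoothness. The theorems proved here are the main results of Danilov's
paper \cite{D08}. For $d=3$ and more special magnetic potentials, such as
$A\in H^q_{\rm loc}$ with $q>1$, he later admitted electric potentials in $L^3$
\cite{D11} and small ones in $L^3_w$ \cite{D16}. We therefore do not claim the class
$L^3$ as new. (The full texts of these last two papers were not available to us.)

Let $\mu$ be a finite even signed measure on $\R$ whose Fourier transform equals $1$ on
an interval $(-\mathfrak h,\mathfrak h)$, $\mathfrak h>0$. Put
\[
\widetilde A(\omega;x)=\int_\R d\mu(t)\int_0^1A(x-\xi\gamma-t\omega)\,d\xi .
\]
The hypotheses on the magnetic potential are those of \cite{D08}.

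\medskip
$(\mathbf A_0)$: $A$ has mean zero.

$(\mathbf A_1)$: $A$ is $\gamma$-continuous.

$(\mathbf A_2)$: $|\widetilde A(\omega;x)|\leq\theta\pi/|\gamma|$ for all $\omega$ and
$x$, where $0\leq\theta<1$.

\begin{theorem}\label{t01}
Let $d\geq3$. If $A$ satisfies $(\mathbf A_0)$--$(\mathbf A_2)$ and $V^{(0)},V^{(1)}$
are $\gamma$-continuous, then the operator \eqref{op} has absolutely continuous
spectrum.
\end{theorem}

\begin{theorem}\label{t02}
Let $d=3$ and let $A$ satisfy $(\mathbf A_0)$--$(\mathbf A_2)$. There is
$c_1\in(0,(2C_0)^{-1})$, depending only on $|\gamma|$, $\mathfrak h$, $\theta$ and
$\tn A$, with the following property. Suppose that for $s=0,1$ we have
$V^{(s)}=V^{(s)}_1+V^{(s)}_2+V^{(s)}_3$, with periodic $\cS^{(s)}$-valued terms such that
\begin{enumerate}
\item[1)] $V_1^{(s)}$ is $\gamma$-continuous;
\item[2)] $V_2^{(s)}\in L^3(K)$;
\item[3)] $V_3^{(s)}$ is a finite sum of periodic functions
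$V^{(s)}_{3,l}\in L^3_w(K;\cS^{(s)})$ with pairwise disjoint essential supports, and
$\|V^{(s)}_{3,l}\|^{(\infty,\rm loc)}\leq c_1$, $\beta(V^{(s)}_{3,l})\leq c_1$ for each $l$.
\end{enumerate}
Then the operator \eqref{op} has absolutely continuous spectrum.
\end{theorem}

\noindent{\bf Remark.}
Theorem \ref{t01} is Theorem 0.1 of \cite{D08}, and Theorem \ref{t02} contains
Theorem 0.2 of that paper, with $c_1'=c_1$. Indeed, condition 2) is stated there for
$L^3\ln^{1+\delta}L\subset L^3$. Condition 3) is stated there with the weight
$|n_\perp|^{2-\sigma}|n|^\sigma$, $0<\sigma\leq2$, which is at least $|n_\perp|^2$. A
smoothly truncated Coulomb singularity $B/|x-x_l|$ satisfies the bounds in 3) if
$4\pi|B|\leq c_1$. The constant $c_1$ does not depend on the number of singularities.

\medskip
Several ingredients come from \cite{D00,D06,D08}: the projections $P^\pm$ and the
weights $G_\pm^{1/2}$, the cancellation \eqref{cancel}, the planar gauge transformation
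in Lemma \ref{plane} (compare \cite{So}), the separate treatment of frequencies near
the zero set of $G_-$, and the averaging of a Hilbert--Schmidt bound over the imaginary
part of the quasimomentum. No result of those papers is assumed. The proof is
shortened in three places.

First, the magnetic estimate is obtained by compactness. We restrict to a bounded number
of frequencies and pass to a scalar Cauchy--Riemann operator. This replaces the
decomposition of the sphere and the error estimates in Sections 2 and 3 of \cite{D08},
at the price of giving no explicit threshold for the quasimomentum. The device is
borrowed from the theory of limit operators, and Lemma \ref{loc} is a form of a lemma of
Lindner and Seidel \cite{LS}.

Second, for $V_2^{(s)}$ we average over the real part of the quasimomentum as well as
over the logarithm of its imaginary part. (For averaging of this kind in inverse
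problems, see \cite{HT}.) An elementary integral then replaces the count of lattice
points in intersections of tori, and one interpolation replaces the dyadic
decompositions.

Third, $V_3^{(s)}$ is handled by Schur's test and one partition of unity of IMS type
\cite{CFKS}.

\section{Proof of Theorems \ref{t01} and \ref{t02}}

Let $\Sigma=\{p\in\R^d:(p,\gamma)\in\pi+2\pi\mathbb Z\}$. This union of hyperplanes is
invariant under $\Gamma$. For $k\in\Sigma$ let $\cH_k$ be the Hilbert space of functions
\[
u(x)=\sum_{p\in k+\Gamma}u_pe^{i(p,x)},\qquad
\|u\|^2=\int_K|u|^2\,dx=|K|\sum_p|u_p|^2<\infty,
\]
with scalar product $\langle\cdot,\cdot\rangle$ linear in the second argument. Put
$\cH^1_k=\cH_k\cap H^1_{\rm loc}$. Finite sums are called \emph{polynomials}. A function
$f(p)$ acts in $\cH_k$ as the Fourier multiplier $u_p\mapsto f(p)u_p$.

We use Thomas's criterion in its standard form \cite{Th,Ku,FS}. \emph{Let $W$ be periodic
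and Hermitian, with $\cD$-bound less than one. If for each $\lambda\in\R$ there are $k$
and $\kk$ such that $\cD+i\kk\alpha(e)+W-\lambda$ is injective on $\cH^1_k$, then
$\cD+W$ has absolutely continuous spectrum.}

Let $\cE$ be the space of matrices that commute with all products $\alpha_j\alpha_l$. It
contains $\cS^{(0)}+\cS^{(1)}$. The matrices
\[
P^\pm_\omega=\tfrac12\bigl(I\mp i\alpha(e)\alpha(\omega)\bigr)
\]
are complementary orthogonal projections, and
$|P^\pm_\omega-P^\pm_{\omega'}|=\frac12|\omega-\omega'|$. For $V\in\cE$ we have
$\alpha(e)VP^-_\omega=P^+_\omega\alpha(e)V$. Since
$P^-_{\omega'}P^+_\omega=(P^-_{\omega'}-P^-_\omega)P^+_\omega$, this gives
\begin{equation}\label{cancel}
|P^-_{\omega'}\,\alpha(e)V\,P^-_\omega|\leq\tfrac12|\omega-\omega'|\,|V|\qquad(V\in\cE).
\end{equation}
In the same way $P^-_\omega\alpha(e)\alpha(y)P^-_\omega=0$ when $y$ is orthogonal to $e$
and $\omega$. Hence, for every $y$,
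\begin{equation}\label{compress}
P^-_\omega\,\alpha(e)\alpha(y)\,P^-_\omega=\bigl(y_\parallel-i(y,\omega)\bigr)P^-_\omega .
\end{equation}

Write $p_\perp=|p_\perp|\,\omega(p)$, choosing $\omega(p)$ arbitrarily if $p_\perp=0$,
and put $P^\pm(p)=P^\pm_{\omega(p)}$. For $\kk>0$ the operator
$Z=\alpha(e)(\cD+i\kk\alpha(e))$ is the normal multiplier
\[
Z=z_+P^++z_-P^-,\qquad z_\pm(p)=p_\parallel+i(\kk\pm|p_\perp|).
\]
Put $G_\pm=|z_\pm|$ and $G=G_+P^++G_-P^-$. The functions $G_\pm$ are $1$-Lipschitz, and
\[
G_+\geq\kk,\qquad G_+\geq G_-\geq|p_\parallel|\geq\pi/|\gamma|\qquad(p\in\Sigma).
\]
Introduce the operators
\[
U=ZG^{-1},\qquad T(W)=G^{-1/2}\alpha(e)W\,G^{-1/2}
\]
in $\cH_k$; both depend on $\kk$ and $k$. The first is unitary. The second is understood
as a form, so that $\|T(W)\|$ is the least $C$ for which
\[
|\langle v,\alpha(e)Wu\rangle|\leq C\|G^{1/2}v\|\,\|G^{1/2}u\|\qquad(u,v\in\cH^1_k).
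\]
If $T(W)$ is bounded and $u\in\cH^1_k$ solves $(\cD+i\kk\alpha(e)+W)u=0$, then
$(U+T(W))G^{1/2}u=0$. So it is enough to show that $U+T(W-\lambda)$ is bounded below
for some $\kk$ and $k$. This follows from the next three theorems, which are proved in
Sections 2, 3 and 4.

\begin{theorem}\label{t11}
Let $d\geq3$ and let $A$ satisfy $(\mathbf A_1)$, $(\mathbf A_2)$. There is $c_0>0$,
depending only on $|\gamma|$, $\mathfrak h$, $\theta$ and $\tn A$, with the following
property. If $V$ is $\gamma$-continuous and $\cE$-valued, then $T(V-\alpha(A))$ is
bounded, and for all sufficiently large $\kk$
\[
\|(U+T(V-\alpha(A)))\psi\|\geq c_0\|\psi\|\qquad(k\in\Sigma,\ \psi\in\cH_k).
\]
\end{theorem}

\begin{theorem}\label{t12}
Let $d=3$. There is $C_2=C_2(\Lambda,\gamma,M)$ such that every $V\in L^3(K;\cE)$ satisfies
\[
\liminf_{\kk\to\infty}\ \inf_{k\in\Sigma}\|T(V)\|\leq C_2\|V\|_{L^3(K)} .
\]
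\end{theorem}

\begin{theorem}\label{t13}
Let $d=3$ and $\eps>0$. Let $V$ be a finite sum of periodic functions
$V_l\in L^3_w(K;\cE)$ with pairwise disjoint essential supports, and suppose that
$\|V_l\|^{(\infty,\rm loc)}\leq\eps$ and $\beta(V_l)\leq\eps$ for each $l$. Then, with an
absolute constant $C_3$,
\[
\limsup_{\kk\to\infty}\ \sup_{k\in\Sigma}\|T(V)\|\leq C_3\eps .
\]
\end{theorem}

\begin{proof}[Proof of Theorems \ref{t01} and \ref{t02}]
For Theorem \ref{t01}, apply Theorem \ref{t11} to $V=V^{(0)}+V^{(1)}-\lambda$.

For Theorem \ref{t02}, take $c_1=\min\{(4C_0)^{-1},\,c_0/(8C_3)\}$. Then $W$ has
$\cD$-bound at most $1/2$. Write $V_2^{(0)}+V_2^{(1)}=V'+V''$, where $V'$ is an
$\cE$-valued trigonometric polynomial and $C_2\|V''\|_{L^3}<c_0/4$. Apply
Theorem \ref{t11} to $V=V_1^{(0)}+V_1^{(1)}+V'-\lambda$; recall that $c_0$ does not
depend on $V$. By Theorems \ref{t12} and \ref{t13}, there are arbitrarily large $\kk$
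for which some $k$ satisfies
\[
\|T(V'')\|+\|T(V_3^{(0)})\|+\|T(V_3^{(1)})\|<c_0/2 .
\]
For such a pair, with $\kk$ large enough, $U+T(W-\lambda)$ is bounded below by $c_0/2$.
\end{proof}

\section{Proof of Theorem \ref{t11}}

We shall use the following fact twice. Let $B$ be an operator and $f$ a positive scalar
multiplier. If $|\langle fv,Bu\rangle|$ and $|\langle v,Bfu\rangle|$ are at most
$C\|u\|\|v\|$ for all polynomials $u,v$, then also
\begin{equation}\label{three}
|\langle f^{1/2}v,Bf^{1/2}u\rangle|\leq C\|u\|\|v\| .
\end{equation}
This is the three lines theorem for $\langle f^{\bar\zeta}v,Bf^{1-\zeta}u\rangle$.

\begin{lemma}\label{line}
Let $\tn W<\infty$. For all $k\in\Sigma$ and $\kk>0$,
\[
\|Wu\|\leq C\tn W\,\bigl\||p_\parallel|^{3/4}u\bigr\|,\qquad \|T(W)\|\leq C\tn W,
\]
where $C$ depends only on $|\gamma|$.
\end{lemma}

\begin{proof}
Write $u=\sum_tu^t$, where $u^t$ collects the frequencies with $p_\parallel=t$, and $t$
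runs over the odd multiples of $\pi/|\gamma|$. Since $|u^t|$ is constant on lines
parallel to $\gamma$, Cauchy's inequality gives
\[
|u(x-\xi\gamma)|^2\leq C\sum_t|t|^{3/2}|u^t(x)|^2 .
\]
Multiply by $|W(x-\xi\gamma)|^2$ and integrate over $\xi\in[0,1]$ and $x\in K$. This
proves the first bound. Apply it to $\alpha(e)W$ and to its adjoint, and use
\eqref{three} with $f=|p_\parallel|^{-1}$. The second bound follows, because
$|p_\parallel|\leq G$.
\end{proof}

\begin{lemma}\label{plane}
Let $A$ be a real trigonometric polynomial satisfying $(\mathbf A_2)$ and
$\tn A\leq\mathfrak a$. Fix $\omega$, and put
\[
z(p)=p_\parallel-i(p,\omega),\qquad a(x)=A_\parallel(x)-i(A(x),\omega).
\]
There is $c=c(|\gamma|,\mathfrak h,\theta,\mathfrak a)\in(0,1]$ such that, for all
$k\in\Sigma$ and all polynomials $\psi\in\cH_k$,
\[
\bigl\||z|^{-1/2}(z-a)|z|^{-1/2}\psi\bigr\|\geq c\|\psi\| .
\]
\end{lemma}

\begin{proof}
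All constants in this proof depend only on $|\gamma|,\mathfrak h,\theta,\mathfrak a$.
Form $\tilde a$ from $\widetilde A(\omega;\cdot)$ as $a$ is formed from $A$. Then
$|\tilde a|\leq\theta\pi/|\gamma|$, so $b=a-\tilde a$ satisfies $\tn b\leq C$. Let
$h=\min\{\mathfrak h,2\pi/|\gamma|\}$. If $n\in\Gamma$ and $|z(n)|<h$, then
$(n,\gamma)=0$ and $|(n,\omega)|<\mathfrak h$, whence $b_n=0$. We may therefore define
the trigonometric polynomial
\[
\Phi(x)=\sum_{|z(n)|\geq h}\frac{b_n}{z(n)}\,e^{i(n,x)} .
\]

We claim that $|\Phi|\leq C$. Take $\chi\in C^\infty_0(\{\xi\in\R^2:|\xi|<h\})$ equal to
$1$ near the origin. Let $F$ be the inverse Fourier transform of
$m(\xi)=(1-\chi(\xi))/(\xi_1-i\xi_2)$. The transform of $1/(\xi_1-i\xi_2)$ is a multiple
of $1/(s_1-is_2)$, while $\chi/(\xi_1-i\xi_2)$ and $\Delta^2m$ are integrable. Hence
$|F(s)|\leq C|s|^{-1}(1+|s|)^{-3}$, and
\[
\Phi(x)=\int_{\R^2}F(s)\,b(x-s_1e-s_2\omega)\,ds .
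\]
Cauchy's inequality in $s_1$, with the weight $1+|s_1|$, now gives
\[
|\Phi(x)|\leq C\tn b\int_\R\Bigl(\int_\R|F(s)|^2(1+|s_1|)^2\,ds_1\Bigr)^{1/2}ds_2
\leq C\int_\R\frac{ds_2}{|s_2|^{1/2}(1+|s_2|)^2}\leq C .
\]

The multiplier $z$ is a first order differential operator, and $[z,\Phi]=b$. On its
natural domain, therefore,
\[
z-a=e^{\Phi}(z-\tilde a)e^{-\Phi}.
\]
Since $|z|\geq\pi/|\gamma|$ on $\Sigma$, a Neumann series inverts $z-\tilde a$. Thus
$R=(z-a)^{-1}$ exists and $\|R\|\leq C$. Lemma \ref{line} gives
$\|au\|\leq\frac12\|zu\|+C\|u\|$, so that $\|zu\|\leq2\|(z-a)u\|+C\|u\|$. Hence
$\||z|R\|\leq C$. The same argument for $\bar z-\bar a$ gives $\||z|R^*\|\leq C$. Apply
\eqref{three} with $B=R$, $f=|z|$, $v=\psi$ and $u=|z|^{-1/2}(z-a)|z|^{-1/2}\psi$. It
reads $\|\psi\|^2\leq C\|u\|\|\psi\|$.
\end{proof}

\begin{lemma}\label{loc}
Let $S=\sum_{n\in\mathcal N}e^{i(n,x)}S_n(p)$, where $\mathcal N\subset\Gamma$ is finite
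and $|S_n(p)|\leq C$. For each $\eps>0$ there is a finite set $Q\subset\Gamma$, depending
only on $\mathcal N$, $C$ and $\eps$, with the following property. For every unit vector
$\psi\in\cH_k$ there is a unit vector $\psi'\in\cH_k$ whose frequencies lie in one set
$p+Q$, $p\in k+\Gamma$, such that $\|S\psi'\|\leq\|S\psi\|+\eps$.
\end{lemma}

\begin{proof}
Let $Q$ be a large cube with respect to a basis of $\Gamma$, and let $E_p$ be the
projection onto the frequencies in $p+Q$. For any $u$, summation over $p\in k+\Gamma$
gives
\[
\sum_p\|E_pu\|^2=\#Q\,\|u\|^2,\qquad
\sum_p\|[e^{i(n,x)},E_p]u\|^2=\#\bigl(Q\,\triangle\,(Q+n)\bigr)\|u\|^2 .
\]
For fixed $n$, the ratio $\#(Q\triangle(Q+n))/\#Q$ tends to zero as the cube grows.
Since $E_p$ commutes with multipliers, Minkowski's inequality yields, for large $Q$,
\[
\sum_p\|SE_p\psi\|^2\leq(\|S\psi\|+\eps)^2\,\#Q=(\|S\psi\|+\eps)^2\sum_p\|E_p\psi\|^2 .
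\]
So some nonzero $E_p\psi$, once normalized, has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t11}]
Take $c$ from Lemma \ref{plane} with $\mathfrak a=\tn A$, and put $c_0=c/4$. By
$\gamma$-continuity, the Fej\'er means of $W=V-\alpha(A)$ converge to $W$ in the norm
$\tn\cdot$. They are averages of translates, so they preserve $(\mathbf A_2)$, the bound
$\tn A\leq\mathfrak a$ and the condition $V(x)\in\cE$. By Lemma \ref{line}, it therefore
suffices to prove the lower bound $c/2$ when $V$ and $A$ are trigonometric polynomials.

Suppose that this bound fails along a sequence $\kk_j\to\infty$. Lemma \ref{loc} applies
to $S=U+T(W)$ uniformly in $\kk$ and $k$. It gives a fixed finite set $Q$, points
$p_j\in\Sigma$ and unit vectors
\[
\psi_j=\sum_{n\in Q}\psi_{j,n}e^{i(p_j+n,x)}\qquad\text{with}\qquad
\|(U+T(W))\psi_j\|\leq3c/4 .
\]
Here and below $\kk=\kk_j$. Passing to a subsequence, assume that $\psi_{j,n}\to\psi_n$
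for each $n\in Q$, and that $G_-(p_j)$ either tends to infinity or stays bounded.

In the first case $G(p_j+n)^{-1/2}\to0$ for each $n\in\Gamma$. Then $T(W)\psi_j\to0$,
which is impossible since $\|U\psi_j\|=1>3c/4$.

In the second case write $p_j=\kk_j\omega(p_j)+q_j$. Then $q_j\in\Sigma$ and
$|q_j|=G_-(p_j)$, so we may assume that $q_j\to q\in\Sigma$ and $\omega(p_j)\to\omega$.
For each $n\in\Gamma$ we have $\omega(p_j+n)\to\omega$ and
$|(p_j+n)_\perp|-\kk_j\to(q+n,\omega)$. With $z$ as in Lemma \ref{plane}, this gives
$z_-(p_j+n)\to z(q+n)$ and $z_+(p_j+n)/\kk_j\to2i$. Consequently
\[
U(p_j+n)\to iP^+_\omega+\frac{z(q+n)}{|z(q+n)|}P^-_\omega,\qquad
G(p_j+n)^{-1/2}\to|z(q+n)|^{-1/2}P^-_\omega .
\]
By \eqref{cancel} and \eqref{compress}, $P^-_\omega\alpha(e)WP^-_\omega=-aP^-_\omega$.
Only a fixed finite set of $n$ is involved. So, for the unit vector
$\psi=\sum_{n\in Q}\psi_ne^{i(q+n,x)}\in\cH_q$,
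\[
\|(U+T(W))\psi_j\|^2\to\|P^+_\omega\psi\|^2+
\bigl\||z|^{-1/2}(z-a)|z|^{-1/2}P^-_\omega\psi\bigr\|^2 .
\]
By Lemma \ref{plane} the limit is at least $c^2$. This is again a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t12}}

From now on $d=3$. We begin with an estimate that is also needed in Section 4. The
symbol $o(1)$ refers to $\kk\to\infty$ and is uniform in $k\in\Sigma$ and
$u,v\in\cH_k^1$. It may depend on the lattice, on $\gamma$ and on the potentials.
Constants are absolute unless stated otherwise.

Let $K^*\ni0$ be a fundamental cell of $\Gamma$, so that $|K^*|=(2\pi)^3/|K|$. Fix
$L\geq\max\{1,\operatorname{diam}K^*\}$ and assume that $\kk\geq2L$. The function $G_-$
is the distance to the circle $\{p_\parallel=0,\ |p_\perp|=\kk\}$. Put
\[
\cO=\{p:G_-(p)\leq\kk/2\},\qquad \Pi=\mathbf 1_\cO P^- .
\]
Thus $\Pi$ is the spectral projection of $G$ for $[0,\kk/2]$, and it has finite rank. On
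the range of $I-\Pi$ we have $G\geq\kk/2$ and $G\geq|p|-\kk$, hence $5G\geq|p|+\kk$.

We use the weight
\[
w=\phi(G+L),\qquad \phi(t)=\min\{t^{1/2},\ \kk^{-1/6}t^{2/3}\}.
\]
It is smaller than $G^{1/2}$ near the circle, which will make its commutators with
cut-off functions tend to zero in Section 4. Since $\phi$ is increasing and concave,
$\phi(1)\leq w\leq G^{1/2}+\phi(L)$. Therefore
\begin{equation}\label{w1}
\kk^{-1/6}\|u\|\leq\|wu\|\leq(1+o(1))\|G^{1/2}u\| .
\end{equation}
Moreover,
\begin{equation}\label{w2}
\begin{aligned}
&w=g:=\kk^{-1/6}(G_-+L)^{2/3}&&\text{on the range of }\Pi,\\
&w\geq C^{-1}(|p|+\kk)^{1/2}&&\text{on the range of }I-\Pi .
\end{aligned}
\end{equation}

We need one classical inequality. For $2<q<\infty$ and scalar functions $F(x)$, $f(p)$,
\begin{equation}\label{lorentz}
\|Ffu\|\leq C_q\|F\|_{L^q_w}\,[f]_q\,\|u\|,\qquad
[f]_q=\sup_{t>0}\,t\,\bigl(|K|^{-1}\#\{p\in k+\Gamma:|f(p)|>t\}\bigr)^{1/q}.
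\end{equation}
It is the composition of the H\"older and Hausdorff--Young inequalities in Lorentz spaces
\cite{Hu,BL}, along the chain $\ell^2\to\ell^{r,2}\to L^{r',2}\to L^2$ with
$1/r=1/2+1/q$. Here the sequence is $|K|u_p$, and each point of $k+\Gamma$ has mass
$|K|^{-1}$. With this normalization $C_q$ depends only on $q$.

\begin{lemma}\label{far}
For any matrix function $V\in L^3_w(K)$, the function $B=\alpha(e)V$ satisfies
\[
|\langle v,Bu\rangle-\langle\Pi v,B\Pi u\rangle|\leq
\bigl(C\|V\|^{(\infty)}+o(1)\bigr)\|wv\|\,\|wu\| .
\]
\end{lemma}

\begin{proof}
If $p\in\cO$ and $G_-(p)+L\leq s$, then the cell $p+K^*$ lies in the solid torus
$\{G_-\leq\min(s,\kk)\}$, whose volume is at most $2\pi^2\kk s^2$. So there are at most
$C|K|\kk s^2$ such points in $k+\Gamma$. Similarly, at most $C|K|s^3$ points satisfy
$|p|+\kk\leq s$. It follows that
\[
[\mathbf 1_\cO\,g^{-1}]_3\leq C\kk^{1/2},\qquad[(|p|+\kk)^{-1/2}]_6\leq C .
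\]
Write $u_0=\Pi u$, $u_1=u-u_0$, and likewise for $v$. By \eqref{w2} and \eqref{lorentz},
\[
\bigl\||V|u_0\bigr\|\leq C\kk^{1/2}\|V\|_{L^3_w}\|wu\|,\quad
\|u_1\|\leq C\kk^{-1/2}\|wu\|,\quad
\bigl\||V|^{1/2}u_1\bigr\|\leq C\|V\|_{L^3_w}^{1/2}\|wu\| .
\]
The difference to be estimated is
$\langle v_1,Bu_0\rangle+\langle v_0,Bu_1\rangle+\langle v_1,Bu_1\rangle$. Hence it is at
most $C\|V\|_{L^3_w}\|wv\|\|wu\|$. If $|V|\leq t$, it is also at most
$Ct\kk^{-1/3}\|wv\|\|wu\|$, by \eqref{w1} and the bounds on $u_1$ and $v_1$. Apply the
first estimate to $V\mathbf 1_{\{|V|>t\}}$ and the second to the rest of $V$. It remains
to note that $\|V\mathbf 1_{\{|V|>t\}}\|_{L^3_w}\to\|V\|^{(\infty)}$ as $t\to\infty$.
\end{proof}

In the rest of this section constants may depend on $\Lambda$, $\gamma$ and $M$. For
$V\in L^2(K;\cE)$ put
\[
H(V;\kk,k)=\sum_{p,p'\in\cO\cap(k+\Gamma)}
\frac{|\omega(p)-\omega(p')|^2\,|V_{p'-p}|^2}{G_-(p)^{3/2}\,G_-(p')^{3/2}} .
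\]
The norm of a block matrix is at most the $\ell^2$ norm of the norms of its blocks. So
\eqref{cancel} gives
\begin{equation}\label{HS}
\|\Pi G^{-3/4}\alpha(e)VG^{-3/4}\Pi\|^2\leq H(V;\kk,k).
\end{equation}

\begin{lemma}\label{average}
Let $dk$ be the area measure on the compact surface $\Sigma/\Gamma$. For $X\geq2L$,
\[
\frac1{\ln X}\int_X^{X^2}\frac{d\kk}\kk\int_{\Sigma/\Gamma}H(V;\kk,k)\,dk
\leq C\|V\|_{L^2(K)}^2 .
\]
\end{lemma}

\begin{proof}
Put $p'=p+n$. Summing over $p\in k+\Gamma$ and integrating in $k$ amounts to integrating
over $p\in\Sigma$. This in turn means summing over $t=p_\parallel$ and integrating over
$p_\perp\in\R^2$. Fix $n$ and $t$, and put $t'=t+n_\parallel$. We claim that
\begin{equation}\label{integral}
\int\frac{d\kk}\kk\int_{p,p'\in\cO}
\frac{|\omega(p)-\omega(p')|^2}{G_-(p)^{3/2}\,G_-(p')^{3/2}}\,dp_\perp
\leq\frac C{|tt'|^{1/2}} .
\end{equation}
We may assume that $\ell=|n_\perp|>0$, since otherwise the integrand vanishes. Let
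$r=|p_\perp|$, $r'=|p'_\perp|$, and let $\vartheta$ be the angle between $\omega(p)$ and
$\omega(p')$. On each side of the line $\R n_\perp$, use the elliptic coordinates
$s=r+r'>\ell$ and $\tau=r-r'$. We have $ds\,d\tau=2\sin\vartheta\,dp_\perp$ and
$|\omega(p)-\omega(p')|=2\sin(\vartheta/2)$. By the law of cosines,
\[
|\omega(p)-\omega(p')|^2\,dp_\perp=\tan\frac\vartheta2\;ds\,d\tau
=\Bigl(\frac{\ell^2-\tau^2}{s^2-\ell^2}\Bigr)^{1/2}ds\,d\tau
\leq\frac{\ell\,ds\,d\tau}{\sqrt{s^2-\ell^2}} .
\]
Also $1/\kk\leq3/s$ when $p,p'\in\cO$. For fixed $s$, the change of variables from
$(\kk,\tau)$ to $(y,y')=(r-\kk,r'-\kk)$ preserves area. So the left side of
\eqref{integral} is at most
\[
6\int_\ell^\infty\frac{\ell\,ds}{s\sqrt{s^2-\ell^2}}
\int_\R\frac{dy}{(t^2+y^2)^{3/4}}\int_\R\frac{dy'}{(t'^2+y'^2)^{3/4}} .
\]
The first integral equals $\pi/2$, and \eqref{integral} follows.

The numbers $t,t'$ are odd multiples of $\pi/|\gamma|$, and only those with
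$|t|,|t'|\leq X^2$ contribute. Hence
$\sum_t|tt'|^{-1/2}\leq\frac12\sum_t(|t|^{-1}+|t'|^{-1})\leq C\ln X$, uniformly in $n$.
Finally, $\sum_n|V_n|^2\leq C\|V\|^2_{L^2(K)}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t12}]
Since $\|V\|^{(\infty)}=0$, Lemma \ref{far} and \eqref{w1} give
\[
\|T(V)\|\leq\|\Pi T(V)\Pi\|+o(1).
\]
For $0\leq\operatorname{Re}\zeta\leq1$ put $V_\zeta=|V|^{3\zeta/2-1}V$, with $V_\zeta=0$
where $V=0$. This function takes values in $\cE$. For unit vectors $u,v$ consider
\[
F(\zeta)=\langle v,\Pi G^{-3\zeta/4}\alpha(e)V_\zeta\,G^{-3\zeta/4}\Pi u\rangle .
\]
Because $\Pi$ has finite rank, $F$ is bounded and continuous in the closed strip and
analytic inside. For real $y$ we have $|F(iy)|\leq1$, and
$|F(1+iy)|^2\leq H(V_{1+iy};\kk,k)$ by \eqref{HS}. Also
$F(2/3)=\langle v,\Pi T(V)\Pi u\rangle$.

The function $\ln|F|$ is subharmonic, and the line $\operatorname{Re}\zeta=1$ has
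harmonic measure $2/3$ at the point $2/3$. Thus, with a fixed probability measure $\rho$,
\[
\ln|F(2/3)|\leq\frac23\int_\R\ln|F(1+iy)|\,d\rho(y)
\]
(Hirschman's form of the three lines theorem, \cite[Chapter V]{SW}). Jensen's
inequality now gives
\[
\|\Pi T(V)\Pi\|^3\leq\int_\R H(V_{1+iy};\kk,k)\,d\rho(y).
\]
Since $\|V_{1+iy}\|_{L^2}^2=\|V\|^3_{L^3}$, the average of the right side in the sense
of Lemma \ref{average} is at most $C\|V\|_{L^3}^3$. So for every $X\geq2L$ there are
$\kk\in[X,X^2]$ and $k\in\Sigma$ with $\|\Pi T(V)\Pi\|\leq C_2\|V\|_{L^3}$.
\end{proof}

\section{Proof of Theorem \ref{t13}}

We keep the notation of Section 3. Constants are again absolute unless stated otherwise.

\begin{lemma}\label{schur}
If $V\in L^3_w(K;\cE)$ and $\beta(V)<\infty$, then
\[
|\langle v,\alpha(e)Vu\rangle|\leq
\bigl(C\|V\|^{(\infty)}+C\beta(V)+o(1)\bigr)\|wv\|\,\|wu\| .
\]
\end{lemma}

\begin{proof}
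By Lemma \ref{far} we may assume that $u$ and $v$ lie in the range of $\Pi$. For
$p,p'\in\cO$ and $n=p'-p$ we have
\[
|\omega(p)-\omega(p')|\leq|n_\perp|\,(|p_\perp||p'_\perp|)^{-1/2}\leq2|n_\perp|/\kk .
\]
Fix $\beta'>\beta(V)$. By \eqref{cancel}, the block of $\Pi\alpha(e)V\Pi$ between $p$
and $p'$ has norm at most
\[
\frac{|n_\perp||V_n|}\kk\leq m(n):=\frac1{\kk|K|}
\Bigl(\frac{\beta'}{|n_\perp|+L}+\frac{C'}{(|n_\perp|+L)^{9/8}}\Bigr).
\]
Here $C'=C'(V,\beta',L)$ is chosen to cover a bounded range of $|n_\perp|$, which is
possible because the coefficients $V_n$ are bounded. As $m$ is even, Schur's test gives
\begin{equation}\label{test}
|\langle v,\alpha(e)Vu\rangle|\leq\|gv\|\,\|gu\|\,
\sup_{p\in\cO}\ \sum_{p'\in\cO\cap(k+\Gamma)}m(p'-p)\,g(p')^{-2}.
\end{equation}
Every point $y$ of the cell $p'+K^*$ satisfies $|y_\perp|\leq2\kk$,
$|y_\perp-p_\perp|\leq|n_\perp|+L$ and $G_-(y)\leq G_-(p')+L$. Therefore, for $\nu=1$
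and $\nu=9/8$,
\begin{align*}
\frac1{\kk|K|}\sum_{p'}\frac{g(p')^{-2}}{(|n_\perp|+L)^\nu}
&\leq C\kk^{-2/3}\int_{|y_\perp|\leq2\kk}\frac{dy}{|y_\perp-p_\perp|^\nu\,G_-(y)^{4/3}}\\
&=C\kk^{-2/3}\int_{|y_\perp|\leq2\kk}
\frac{dy_\perp}{|y_\perp-p_\perp|^\nu\,\bigl||y_\perp|-\kk\bigr|^{1/3}}
\leq C\kk^{1-\nu}.
\end{align*}
The last step is scaling by $\kk$ and H\"older's inequality with exponents $5/3$ and
$5/2$; note that $5\nu/3<2$. So the supremum in \eqref{test} is at most
$C\beta'+o(1)$. By \eqref{w2} we have $gu=wu$ and $gv=wv$, and the lemma follows.
\end{proof}

\begin{lemma}\label{comm}
If $\chi$ is a smooth periodic scalar function, then $\|[w,\chi]\|=o(1)$.
\end{lemma}

\begin{proof}
On $[1,\infty)$ the function $\phi$ is Lipschitz with constant $\kk^{-1/6}$. Put
$\phi_\pm=\phi(G_\pm+L)$, and mark values at $p'$ by a prime. Then
\[
w-w'=(\phi_+-\phi_+')P^{+\prime}+(\phi_--\phi_-')P^{-\prime}
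+(\phi_+-\phi_-)(P^+-P^{+\prime}).
\]
Since $G_+-G_-\leq2|p_\perp|$ and $|p_\perp||\omega(p)-\omega(p')|\leq2|p-p'|$, we get
$|w-w'|\leq3\kk^{-1/6}|p-p'|$. Hence
$\|[w,\chi]\|\leq3\kk^{-1/6}\sum_n|n||\chi_n|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t13}]
Fix a smooth function $\eta:\R^3\to[0,1]$, supported in the unit ball and equal to $1$
on the ball of radius $1/2$. Let $\eta^x$ be the periodization of $\eta((\cdot-x)/r)$.
Choose $r>0$ so small that, for every $x$:
\begin{itemize}
\item the translates by $\Lambda$ of the ball $\{|y-x|\leq r\}$ are disjoint, and this
ball meets the support of at most one $V_l$, so that $\eta^xV=\eta^xV_l$ for some $l$;
\item $\|\eta^xV\|^{(\infty)}\leq2\eps$;
\item $\sum_n|\eta^x_n|\leq C$.
\end{itemize}
The last condition can be met because $\sum_n|\eta_n^x|=|K|^{-1}r^3\sum_n|\hat\eta(rn)|$
is a Riemann sum for $(2\pi)^{-3}\int|\hat\eta|$. The coefficients of $\eta^xV_l$ are the
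convolution of those of $V_l$, which are $O((1+|n_\perp|)^{-2})$, with the rapidly
decreasing sequence $\eta^x_n$. By dominated convergence,
\[
\beta(\eta^xV)\leq\beta(V_l)\sum_n|\eta_n^x|\leq C\eps .
\]

Now choose finitely many points $x_j$ and smooth real periodic functions $\chi_j$ such
that $\sum_j\chi_j^2=1$ and $\eta^{x_j}=1$ on the support of $\chi_j$. Then
$V=\sum_j\chi_j(\eta^{x_j}V)\chi_j$. Apply Lemma \ref{schur} to each $\eta^{x_j}V$ and
use Cauchy's inequality:
\[
|\langle v,\alpha(e)Vu\rangle|\leq(C\eps+o(1))
\Bigl(\sum_j\|w\chi_jv\|^2\Bigr)^{1/2}\Bigl(\sum_j\|w\chi_ju\|^2\Bigr)^{1/2}.
\]
By Lemma \ref{comm}, \eqref{w1} and the bound $G\geq\pi/|\gamma|$,
\[
\Bigl(\sum_j\|w\chi_ju\|^2\Bigr)^{1/2}\leq\|wu\|+o(1)\|u\|\leq(1+o(1))\|G^{1/2}u\|,
\]
and the same holds for $v$. Thus $\|T(V)\|\leq C\eps+o(1)$, uniformly in $k\in\Sigma$.
\end{proof}

\end{document}
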